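\documentclass[10pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Energy barrier and multistability of high-power solitons in saturable photonic lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the effective energy barrier of a one-dimensional saturable lattice is strictly positive at every power when the nonlinearity exceeds twice the coupling. For any focusing nonlinearity strength, the barrier tends to a positive constant at high power, although the energy difference between the odd and even modes tends to zero. We also locate infinitely many windows of bistability and show that they overlap, so that the number of stable solitons grows without bound.
\end{abstract}

Photorefractive waveguide arrays are a standard setting for studying how discreteness and nonlinearity control the transport of light~\cite{rep}. In the coupled-mode description they obey a discrete nonlinear Schr\"odinger equation with saturation (s-DNLS)~\cite{had}. A soliton needs some extra energy to pass from one site to the next. The least such energy, at fixed power, is the effective Peierls-Nabarro barrier~\cite{kc,jj}.

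In cubic media the barrier is usually identified with the energy difference between the site-centered (odd) and bond-centered (even) modes, which is exponentially small near the continuum limit~\cite{jw}. In saturable media both modes are known to exist~\cite{her}, and their energies were found numerically to cross at several powers~\cite{had}. Asymmetric intermediate solutions appear near such crossings~\cite{vj}. Taking them into account, Naether, Vicencio and Stepi\'c~\cite{nvs} found three bistable windows and a small but nonzero barrier, in computations for one nonlinearity strength. On the other hand, there is an exact continuous family of solitons at one frequency~\cite{kha}. Further ``transparent points'' were reported in Ref.~\cite{mel}, and Ref.~\cite{alf} located them by asymptotic expansions for small lattice spacing. In a related model, tuning a second parameter appears to remove the barrier completely, with the frequency varying along a family of equal power~\cite{jj}. To our knowledge, it has not been decided whether this can happen in the s-DNLS, nor what becomes of the barrier at high power.

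Here we treat both questions analytically. By continuing solutions to complex amplitudes, we show that the barrier never vanishes once the nonlinearity exceeds twice the coupling. We then show that a high-power soliton has two edges that are pinned independently, like the fronts in bistable lattices~\cite{td}. As a result the energy crossings go on forever, but the dips of the barrier found in Ref.~\cite{nvs} die out.

The model is
\begin{equation}
i\frac{du_n}{dz}+u_{n+1}+u_{n-1}-\frac{\gamma u_n}{1+|u_n|^2}=0,\qquad \gamma>0 .
\end{equation}
Write $\nabla u_n=u_{n+1}-u_n$, $(\tau u)_n=u_{n-1}$, $V(y)=\gamma\log(1+y^2)$ and $f(y)=\gamma y/(1+y^2)$. The power $P=\|u\|^2=\sum|u_n|^2$ and the Hamiltonian $H=E-2P$ are conserved, where
\[
E(u)=\sum_n\left[|\nabla u_n|^2+V(|u_n|)\right].
\]
Real stationary profiles $u_ne^{i\lambda z}$ satisfy
\begin{equation}
u_{n+1}+u_{n-1}=\lambda u_n+f(u_n),\label{st}
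\end{equation}
and we put $\mu=2-\lambda$. Let $E_g(P)$ be the minimum of $E$ at power $P$. The effective barrier is
\[
B(P)=\inf_{\rm paths}\ \max E-E_g(P),
\]
where the paths are continuous in $\ell^2$, have power $P$, and lead from a ground state $\phi$ to $\tau\phi$. Let $\Delta H_0(P)$ be the absolute difference between the lowest energies of nonnegative single-humped profiles symmetric about a site and about a bond. We prove three results.

\medskip\noindent
(I) \emph{If $\gamma>2$, then at every power $P>0$ there are finitely many ground states up to shift and phase, and $B(P)>0$. If $\gamma\le2$, this holds outside an at most countable set of powers.}

\medskip\noindent
(II) \emph{For every $\gamma>0$, as $P\to\infty$,}
\[
B(P)\to b(\gamma)\in(0,\infty),\qquad \Delta H_0(P)=O\big(P^{-1/3}\log^{4/3}P\big).
\]

\noindent
(III) \emph{For every $\gamma>0$ there are $\beta,c>0$ with the following property. Say that a profile has width $N$ if exactly $N-1$ amplitudes exceed $\beta$, and let}
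\begin{equation}
P_N=\frac{\gamma N^3}{2\pi^2}\left[2\log N+\log\log N+\log\frac{\gamma}{2\pi^2}-1\right].\label{PN}
\end{equation}
\emph{For large $N$ and $|P-P_N|\le cN^3$ there are stable, positive, single-humped solitons of widths $N$ and $N+1$. Their energies are continuous in $P$ and satisfy}
\begin{equation}
H_{N+1}-H_N=-2\pi^2(P-P_N)/N^3+o(1),\label{cross}
\end{equation}
\emph{so they cross at a power $P_N+o(N^3)$. At every large power, at least $cP^{1/3}\log^{-4/3}P$ stable solitons of different widths coexist. The same statements, without the claim of stability, hold for symmetric solitons that are alternately odd and even modes.}
\medskip

Here ``stable'' means belonging to a compact, orbitally stable set of local minimizers with the same power, energy and width. Result (I) covers the value $\gamma=10$ of Ref.~\cite{nvs}. Below, $\gamma$ is fixed, and $C,c$ denote positive constants that may change from line to line.

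We use some standard facts. The energy does not increase when $u$ is replaced by $|u|$, or when the moduli are rearranged in decreasing order alternately to the right and left of one site (Theorem 371 of Ref.~\cite{hlp}). Wide trial profiles give $E_g<\gamma P$~\cite{her}, and $E(su)<s^2E(u)$ for $s>1$. Concentration compactness then shows that minimizing sequences have subsequences converging up to shifts, as in Ref.~\cite{wei}. Ground states are positive up to a phase and solve (\ref{st}). For any real localized solution,
\begin{equation}
\mu P=\sum\left[(\nabla u_n)^2+u_nf(u_n)\right]\le E,\label{mu}
\end{equation}
so ground states have $2-\gamma<\lambda<2$. At a ground state, the linearization
\[
(\mathcal Lz)_n=[\lambda+f'(u_n)]z_n-z_{n+1}-z_{n-1}
\]
is nonnegative on $u^\perp$ and negative on $u$. Hence zero can only be its second eigenvalue, and by Sturm's theorem a null vector changes sign exactly once.

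For $\lambda>2-\gamma$ define $\rho>1$ by $\rho+\rho^{-1}=\lambda+\gamma$. By the unstable manifold theorem, the complex solutions of (\ref{st}) that decay at $-\infty$ are $u_n=U(\rho^nt)$. Here $U(t)=t+O(t^3)$ is odd, has real coefficients, and depends analytically on $\lambda$. It extends meromorphically to $\mathbb C$ through
\begin{equation}
U(\rho t)+U(t/\rho)=\lambda U(t)+f(U(t)).\label{U}
\end{equation}
For $\lambda=0$ and $\gamma=2\cosh\kappa>2$, the nonzero ones are~\cite{kha}
\begin{equation}
u^x_n=\sinh\kappa\,\operatorname{sech}\kappa(n-x),\qquad x\in\mathbb C.\label{sech}
\end{equation}
Put $Q(u)=\sum u_n^2$, without moduli. Then $Q(u^x)$ is an even elliptic function with periods $1$ and $i\pi/\kappa$ and one double pole. Its derivative therefore has exactly three zeros per cell, all simple, at $x=0$, $\frac12$ and $\frac12+\frac{i\pi}{2\kappa}$.

\medskip
We begin the proof of (I) by showing that \emph{for fixed $\lambda\ne0$ the complex $\ell^2$ solutions of (\ref{st}) are isolated}, and hence countable. The argument is in the spirit of Ushiki's theorem for entire maps~\cite{ush}. The linearization is Fredholm of index zero, with kernel of dimension at most one. By Lyapunov-Schmidt reduction, a non-isolated solution thus lies in a holomorphic disc of solutions. Then the unstable curve $(U(t),U(\rho t))$ and the stable curve $(U(\rho s),U(s))$ share a germ. Both parametrizations are injective outside a countable set, because (\ref{U}) can be run backwards.

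Glue the $t$ and $s$ planes wherever they parametrize the same germ in $\mathbb P^1\times\mathbb P^1$. The result is a connected Riemann surface, Hausdorff by the identity theorem. The point $s=0$ is not glued, since the unstable curve meets the origin only at $t=0$, and there with a different tangent. A connected Riemann surface that properly contains $\mathbb C$ is the sphere, so $U$ is rational. But then the right side of (\ref{U}) has degree $3\deg U$ and the left side at most $2\deg U$, a contradiction.

If the ground states are finitely many up to shift and phase, the modulus of any path from $\phi$ to $\tau\phi$ crosses a small sphere around $|\phi|$. By compactness of minimizing sequences, $\inf E>E_g$ on that sphere, so $B>0$. Now $E_g(P)=\inf_{\|v\|=1}E(\sqrt P\,v)$ is concave. Wherever it is differentiable, all ground states have the same multiplier $\mu=E_g'(P)$. For $\gamma\le2$ they also have $\lambda>0$, so isolation and compactness prove the second part of (I).

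For $\gamma>2$ we must also exclude families along which $\lambda$ varies. By the same reduction and by isolation, the complex solutions $(\lambda,u)$ near a given one form finitely many analytic curves. Along them $dE=\mu\,dQ$, where $E$ is continued analytically, without moduli. Suppose that infinitely many positive ground states of power $P$ accumulate at $(\lambda_0,\phi)$. Infinitely many of them lie on one curve $\mathcal C$, and so $Q\equiv P$ and $E\equiv E_g$ on $\mathcal C$. The frequency is not constant on $\mathcal C$, by isolation and because $Q(u^x)$ is not constant.

The curve $\mathcal C$ cannot consist of symmetric profiles. Indeed, at a symmetric ground state $\mathcal L$ is invertible on symmetric sequences, so the nearby symmetric solutions form a real analytic graph over $\lambda$. At an accumulation point of symmetric ground states, this whole graph consists of ground states. That is impossible at the accumulation point with the largest $\lambda$.

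We will contradict this by following $\mathcal C$ analytically along a path on which $\lambda$ is real and moves monotonically from $\lambda_0$ to $0$. Such a path exists locally by the Puiseux expansion. Write $u=p+iq$, $r_n=|u_n|$ and $D_n=|1+u_n^2|^2=(1-r_n^2)^2+4p_n^2$. Equation (\ref{st}) becomes
\begin{equation}
q_{n+1}+q_{n-1}=a_nq_n,\qquad p_{n+1}+p_{n-1}=(a_n+h_n)p_n,\label{pq}
\end{equation}
with $a_n=\lambda+\gamma(1-r_n^2)/D_n$ and $h_n=2\gamma r_n^2/D_n$. Thus $p$ and $q$ are null vectors of real Jacobi operators whose essential spectrum is positive and whose eigenvalues are simple and continuous along the path.

Since $\|p\|^2=P+\|q\|^2>0$, the vector $p$ remains the lowest eigenvector, so $p>0$. The logarithms in $E$ therefore keep their principal values, and every real point of the path is a ground state. Every interval on which $q\neq0$ starts at such a point, where the operator for $q$ equals $\mathcal L$. So $q$ is a second eigenvector and changes sign exactly once.

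Center the profile so that $q$ has opposite strict signs for $n\ge1$ and $n\le-1$, or at a maximum if $q=0$. We claim that, uniformly along the path,
\begin{equation}
p_n\le Ce^{-c|n|}\quad\text{for }|n|\ge M.\label{decay}
\end{equation}
For ground states this follows from compactness. Otherwise, by reflection and conjugation, it suffices to treat $n\ge1$ with $q_n>0$. Equation (\ref{pq}) gives
\[
p_kq_{k+1}-p_{k+1}q_k=\sum_{n>k}h_np_nq_n .
\]
Hence $q_n/p_n$ increases, and
\begin{equation}
\frac{p_{n+1}}{p_n}\le\frac{q_{n+1}}{q_n}\le a_n\quad(n\ge2),\qquad
\sum_{n>k}h_np_n^2\le p_kp_{k+1}\quad(k\ge1).\label{wr}
\end{equation}
Where $r_n>1$ we have $a_n<\lambda$, and $\lambda$ stays away from $2$. By Sturm comparison, runs of such sites have length less than a fixed $m$. The form of $D_n$ gives $p_{n+1}\le a_np_n\le2p_n+\gamma/4$, so $p_n\le C$ for $n\ge m+2$.

Choose $\epsilon$ such that $r_n\le\epsilon$ implies $2+\epsilon\le a_n\le1/\epsilon$. By (\ref{wr}) it then implies $r_{n+1}\le1$. A run with $r_n>1$ is therefore preceded by a site with $\epsilon<r_n\le1$, and at all such sites $1+a_n^2\le Ch_n$. Within the run, $p_n$ at most doubles at each step. So (\ref{wr}) bounds the sum of $p_n^2$ over the sites $n>k+m$ with $r_n>\epsilon$ by $Cp_kp_{k+1}$. At the other sites, $(2+2\epsilon)p_n^2\le p_{n+1}^2+p_{n-1}^2$. Summing, the tails $\Sigma_k=\sum_{n\ge k}p_n^2$ obey $\Sigma_{k+m+1}\le C(\Sigma_k-\Sigma_{k+m+1})$, which proves (\ref{decay}).

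By (\ref{pq}) and (\ref{decay}), $p_n/D_n$ is small for large $|n|$, so $(1-r_n^2)^2/D_n$ is close to $1$. After increasing $M$,
\begin{equation}
r_n\ne1,\quad\text{and}\quad r_n<1\ \Rightarrow\ a_n\ge2+c,\qquad\text{for }|n|\ge M.\label{far}
\end{equation}

Let the path be defined up to a value $\lambda_*$, not included. We next show that \emph{$\Lambda=\|p\|$ does not tend to infinity as $\lambda\to\lambda_*$}. Suppose it does. Any sequence of centered profiles has a subsequence along which each $u_n$ converges or diverges, and $u_n/\Lambda\to w_n$. By (\ref{decay}), $\|\re w\|=1$. The diverging sites form finite runs.

Take a run $j<n<k$ on which $\re w\not\equiv0$. There $w_{n+1}+w_{n-1}=\lambda_*w_n$, with $w_j=w_k=0$ and $\re w\ge0$. So $w=\omega\psi$ on the run, where $\re\omega>0$, $\psi_n=\sin\frac{\pi(n-j)}{k-j}$ and $\lambda_*=2\cos\frac{\pi}{k-j}$. Summing (\ref{st}) against $\psi$ gives
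\begin{equation}
(\lambda-\lambda_*)\sum_{j<n<k}\psi_nu_n=\psi_{j+1}(u_j+u_k)+O(1/\Lambda).\label{arch}
\end{equation}
Since $\re f(u_j)\ge p_{j+1}-2p_j\ge c\Lambda$, we have $u_j=\pm i+O(1/\Lambda)$, and likewise for $u_k$. The real part of (\ref{arch}) now gives $\lambda-\lambda_*=O(\Lambda^{-2})$, and then (\ref{arch}) gives $u_j+u_k\to0$. Thus $q$ changes sign between $j$ and $k$, and there is only one such run.

On any other run with $w\not\equiv0$, $w$ is imaginary and of one sign. It is then a sine arch as well, and (\ref{arch}) again shows that the two end values sum to $o(1)$. But $|\im f(u)|$ diverges at the outer end, so $|q|\to1$ there, and $q$ has the same sign at both ends. No such run exists, and $w$ is a single arch.

It follows that $p/\Lambda$ approaches the set of translates of one normalized arch. By continuity it approaches one fixed translate, so the sign change of $q$ stays in a bounded region. Far from this region $r_n$ cannot cross $1$, by (\ref{far}). Hence $r_n<1$ outside a fixed interval, where $q$ then decays exponentially and uniformly. So $u/\Lambda\to w$ in $\ell^2$, and $P/\Lambda^2\to\omega^2\|\psi\|^2\ne0$, which is absurd.

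The path can now be continued through any $\lambda_*\ne0$. If $\Lambda$ were unbounded, it would take each large value along some sequence $\lambda\to\lambda_*$. By (\ref{decay}) and $\|u\|^2\le2\Lambda^2$, the centered limits would give uncountably many $\ell^2$ solutions at $\lambda_*$. So $u$ is bounded in $\ell^2$. Write $u_n=U(\rho^{n+x})$, with $x$ continuous and $|\im x|\log\rho\le\pi/2$. The limit set of $x$ modulo $1$ is connected. It is also countable, since each of its points gives an $\ell^2$ solution. Therefore $x$ converges. The same holds for the right tail, so $u$ converges in $\ell^2$. The path ends on one of the curves through the limit and continues along it.

We thus reach a sequence $\lambda\to0$ of bounded centered solutions. By (\ref{decay}), a subsequence converges pointwise to some $u^x$ with nonzero real part. A piece escaping to infinity would give a nonzero imaginary solution of one sign at $\lambda=0$, and (\ref{sech}) contains none. The tails are therefore uniformly small, hence uniformly exponentially decaying, and the convergence holds in $\ell^2$. (If $\lambda_0=0$, we start here.)

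Near the limit, the reduced equation has the form $\lambda F(\lambda,x)=0$. Differentiating (\ref{st}) in $\lambda$ and pairing with the null vector $\partial_xu^x$ shows that $F(0,x)$ is a nonvanishing multiple of $dQ(u^x)/dx$. The third zero of this derivative gives an imaginary profile. So our limit has $x=0$ or $\frac12$ modulo periods, and it is symmetric. The zero is simple, so the nearby solutions with $\lambda\ne0$ form a single graph over $\lambda$. By uniqueness they are all symmetric. By the identity theorem so is $\mathcal C$, and this contradiction proves (I).

\medskip
We turn to high powers and first define the energy of a single edge, by a discrete form of the usual completion of the square for kinks. Fix $K_0$ with $K_0^2\ge2\gamma$ and $16\sqrt{V(y)}\le y$ for $y\ge K_0$. Put $\chi(y)=(1-K_0^2/y^2)_+$ and $G(y)=2\int_0^y\chi\sqrt V$. For $s,t\ge0$ and $\delta=t-s$, let
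\begin{align*}
d(s,t)&=\delta^2+\tfrac12[V(s)+V(t)]-G(t)+G(s)\\
&=\int_0^1\left[\chi(\delta-\sqrt V)^2+(1-\chi)(\delta^2+V)+\tfrac12x(1-x)\delta^2V''\right]dx,
\end{align*}
where the functions in the integral are evaluated at $s+x\delta$. If $s,t\ge K_0/2$, the last term is at most half of the second in modulus, because $|V''(y)|\le2\gamma/y^2$. If $s,t\le K_0$, the terms with $G$ vanish. In the remaining case $|G(t)-G(s)|\le\delta^2/2$. These observations give three properties.
\begin{itemize}
\item[(a)] $d\ge0$, and $d(s,t)\ge c_K(s^2+t^2)$ if $\min(s,t)\le K$.
\item[(b)] For each $R_1$ there is $K_1$ such that $d(s,t)\le R_1$ and $\max(s,t)\ge K_1$ imply $1\le\delta\le2\sqrt{V(s)}$.
\item[(c)] If $s$ is large and $|\delta|\le C\sqrt{V(s)}$, then $\sqrt{d(s,t)}=|\delta-\sqrt{V(s)}|+O(\sqrt{V(s)}/s)$.
\end{itemize}

Let $Y'=\sqrt{V(Y)}$ and $Y(0)=s$. By (c), the sum of $d$ along the infinite \emph{chain} $Y(0),Y(1),\dots$ tends to zero as $s\to\infty$. The same holds for the finite chain $Y(j\ell/\lceil\ell\rceil)$ from $s$ to any $t=Y(\ell)\ge2s$. Indeed, its additional cost is $O(V(t)/\ell)$, and $\ell\ge t/(2\sqrt{V(t)})$.

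An \emph{edge} is a sequence $v\ge0$ that tends to $0$ at $-\infty$ and to $\infty$ at $+\infty$. Its energy is
\[
R(v)=\sum_nd(v_n,v_{n+1}).
\]
For $R\le R_1$, call the first site with $v_n\ge K_1+1$ the \emph{position} of $v$. By (a), the part of $v$ up to that site is bounded in $\ell^2$, and (b) controls the rest. So edges with bounded energy and position have pointwise convergent subsequences. The limits are edges, and $R$ is lower semicontinuous. In particular $R$ attains a finite minimum $R_0$. Since $G$ cancels under local variations, a minimal edge is a positive increasing solution $v_n=U(\rho^nt)$ of (\ref{st}) with $\lambda=2$.

\emph{There are only finitely many minimal edges up to shifts.} To see this, note that for any solution of (\ref{st}) the quantity
\[
I_n=(\nabla u_n)^2+\mu u_nu_{n+1}-\tfrac12[V(u_n)+V(u_{n+1})]
\]
satisfies
\begin{equation}
I_n-I_{n-1}=\int_{u_{n-1}}^{u_{n+1}}[f(u_n)-f(y)]\,dy.\label{I}
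\end{equation}
Take $\lambda=2$ and $u_n=U(\rho^nt)$ with $\re t>0$. The function $f$ preserves the right half-plane, where $|f|\le\gamma/\re y$ and $|f'|\le\gamma/(\re y)^2$. For very negative $n$, both $u_n$ and $\nabla u_n$ lie in this half-plane, because $U$ is odd with real coefficients. Since $\nabla u_n=\nabla u_{n-1}+f(u_n)$, they stay there, and $\re\nabla u_n$ increases. For $n\ge1$ this gives
\[
\re u_n\ge n\re\nabla u_0,\qquad |\nabla u_n|\le|\nabla u_0|+\gamma(1+\log n)/\re\nabla u_0 .
\]
So (\ref{I}) is $O(n^{-2}\log^2n)$ for $n\ge2$, uniformly while $(1+|\nabla u_0|)/\re\nabla u_0$ is bounded. Thus $I_\infty(t)=\lim I_n$ is holomorphic for $\re t>0$.

As long as $U(is)/i$ stays in $(0,1)$, it gains at least a factor $1+\gamma$ when $s$ is multiplied by $\rho$. So there is a first $s_0>0$ with $U(is_0)=i$. There $U'>0$, since $U$ preserves the half-plane. For $t=is_0+\epsilon$ and $\epsilon\downarrow0$ we get $\nabla u_0\sim c/\epsilon$, and $I_\infty=I_1+O(1)\sim c^2/\epsilon^2$. Hence $I_\infty$ is not constant and has finitely many zeros in $[1,\rho]$. For a minimal edge, (b) and (c) show that $\nabla v_n-\sqrt{V(v_n)}$ is square summable, while $V(v_n)=O(\log n)$. This forces $I_\infty=0$, and finiteness follows.

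We can now define $b(\gamma)$, following the idea of the minimax barrier of Aubry-Mather theory~\cite{am}. Let $\varphi$ be a minimal edge. The set $\tau\varphi\le v\le\varphi$ is compact for pointwise convergence. On it, (c) gives for large $n$
\begin{equation}
\sqrt{d(v_n,v_{n+1})}=|\nabla(v-\varphi)_n|+O(\xi_n),\label{norm}
\end{equation}
with one fixed $\xi\in\ell^2$. Let $b_\varphi$ be the least number such that a compact connected subset with $R\le R_0+b_\varphi$ contains $\varphi$ and $\tau\varphi$. It is finite, by (\ref{norm}) applied to the straight segment. It is attained, by taking Hausdorff limits. It is positive, because the set contains only finitely many minimal edges. We put
\[
b(\gamma)=\max_\varphi b_\varphi .
\]

To relate edges to solitons, let $L=(P/\log P)^{1/3}$ and $\eta=(\log L)/L$. A sine arch on about $L$ sites gives $E_g=O(L\log L)$, and all profiles below have $E=O(L\log L)$. Their maximum $A$ obeys $A^2\le\sqrt{PE}=O(P/L)$, and $\|\min(u,K)\|^2\le C_KE$. We adjust the power of $u\ge0$ by the map
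\begin{equation}
u\mapsto u+s(u-\beta)_+,\qquad s>-1,\label{scale}
\end{equation}
with a fixed $\beta>0$ chosen later. The resulting energy $E(s)$ and power $P(s)$ increase with $s$. Near $s=0$ we have $E',E''=O(E)$, $P'\asymp P$ and $P''=O(P)$. So an excess of power is removed at no cost, and a deficit $\Delta P=O(E)$ is repaired at cost $O(E\,\Delta P/P)=O(\eta)$.

Let $j$ be the first site with $u_j\ge K$, and let $u^l$ be the edge obtained by continuing $(u_n)_{n\le j}$ with an infinite chain. Define $u^r$ in the same way from the reflected profile. The part of $E$ to the left of $j$, including $V(u_j)/2$, equals $G(u_j)+\sum_{n<j}d(u_n,u_{n+1})$. Replace this part by a fixed minimal edge $\varphi^*$, cut at a large value and joined to $u_j$ by a finite chain. Do the same on the right, restore the power, and call the result $\tilde u$. For any $\epsilon>0$, taking first $K$ and then $P$ large, we obtain
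\begin{equation}
R(u^l)+R(u^r)-2R_0\le E(u)-E(\tilde u)+\epsilon.\label{cut}
\end{equation}

For the lower bound in (II), suppose that $B(P)<b'$ along a sequence $P\to\infty$. Take the moduli of the corresponding paths and extend them by their translates. Let $K\to\infty$ slowly. Since $E(\tilde u)\ge E_g$, (\ref{cut}) gives $R(u^l)\le R_0+b'+o(1)$ along the paths. By (b), the position changes locally by at most one. For each $k$ we can therefore select subpaths on which it stays in $[-k,k]$ and runs from $-k+O(1)$ to $k+O(1)$. A Hausdorff limit in $[0,\infty]^{\mathbb Z}$ is a compact connected set of edges with $R\le R_0+b'$.

Apply to this set the continuous maps $v_n\mapsto\min_{m\ge n}v_m$ and then $v\mapsto\min(\varphi,\max(\tau\varphi,v))$. The first does not raise $V(v_n)$ or $|\nabla v_n|$ and changes nothing for large $n$, so it does not raise $R$. Neither does the second, because $\varphi$ and $\tau\varphi$ are minimal and
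\[
R(\max(v,v'))+R(\min(v,v'))\le R(v)+R(v').
\]
As $k\to\infty$, the two ends of the image tend to $\varphi$ and $\tau\varphi$. Another Hausdorff limit gives $b_\varphi\le b'$ for every $\varphi$. Hence $\liminf B\ge b$.

For the upper bound we need an estimate on positive single-humped solutions. They have $\nabla u_n-\nabla u_{n-1}\le\gamma/2$, so summation gives $(\nabla u_n)^2\le\gamma\max(u_n,u_{n+1})$. Comparison with $\int_K^\infty y^{-3/2}dy$ then yields, for large $K$,
\begin{equation}
\sum_{u_n,u_{n+1}\ge K}\frac{(\nabla u_n)^2}{u_nu_{n+1}}\le CK^{-1/2}.\label{bulk}
\end{equation}

Take single-humped ground states $\phi$. By (\ref{cut}), along a subsequence their two flanks converge to minimal edges, after shifts and a reflection. Let $\varphi$ be the left one, and let $v$ range over the connected set defining $b_\varphi$. Let $\zeta_n$ equal $1$ for $n\le M$ and decrease linearly to $0$ at $n=2M$, vanishing afterwards. Since $|v_n-\varphi_n|=O(\sqrt{\log n})$, (\ref{norm}) gives $R(\varphi+\zeta(v-\varphi))\le R(v)+\epsilon$ for large $M$, uniformly in $v$. For fixed $M$, dominated convergence gives, again uniformly,
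\[
E(\phi+\zeta(v-\varphi))-E_g\to R(\varphi+\zeta(v-\varphi))-R_0 .
\]
We can thus move the left edge by one site, and afterwards the right edge, with excess energy at most $b+2\epsilon+o(1)$. After a vanishing correction, the final profile $\hat\phi$ lies between $\phi$ and $\tau\phi$. It differs from $\tau\phi$ only at amplitudes larger than $cM$, and its excess energy is at most $2\epsilon+o(1)$.

Now join $\hat\phi$ to $\tau\phi$ by interpolating the intensities $u_n^2$ linearly. The coupling energy is convex in the intensities. Each $V(u_n)$ exceeds its linear interpolation by at most $C\log^2(\hat\phi_n/\phi_{n-1})$, and by (\ref{bulk}) these errors sum to $O(M^{-1/2})$. Throughout, the power is off by $O(1)$, which is repaired at cost $o(1)$. Open sublevel sets of $E$ at fixed power are locally path connected, so the connected set just built yields a path. Hence $\limsup B\le b$.

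To estimate $\Delta H_0$, take a single-humped profile with maximum $A$. Repeat its highest site $(+)$ or delete it $(-)$, which does not raise the coupling energy. Then apply (\ref{scale}), with $s=\mp A^2/P'(0)+O(L^{-2})$, to restore the power. Taylor expansion shows that the results $u^\pm$ obey
\begin{equation}
E(u^\pm)\le E(u)\mp\sigma(u)+C_1\eta,\qquad \sigma(u)=A^2E'(0)/P'(0)-V(A).\label{ins}
\end{equation}
Both operations exchange the odd and even symmetries, and one of them costs at most $C_1\eta$. So $\Delta H_0=O(\eta)$, which completes the proof of (II).

\medskip
Finally, we construct the bistable windows of (III). Choose $0<\alpha<\varphi^*_0<\beta$ such that no minimal edge takes the value $\alpha$ or $\beta$, and $\beta-\alpha<\frac12\min_{[\alpha,\beta]}f$. By compactness there is $\epsilon_0>0$ such that a monotone edge taking one of these two values has $R\ge R_0+\epsilon_0$.

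Let $E_N(P)=E_g+g_N$ be the infimum of $E$ at power $P$ under the constraints
\begin{equation}
|u_n|\ge\alpha\quad(0\le n\le N),\qquad |u_n|\le\beta\quad(n\le0\text{ or }n\ge N).\label{box}
\end{equation}
We only use $N$ with $g_N\le L\log L$. The map (\ref{scale}) preserves (\ref{box}), so $E_N$ is continuous in $P$. Minimizing sequences are precompact. Indeed, power $\Delta P$ escaping to infinity has amplitude at most $\beta$ and carries energy at least $c\,\Delta P$, whereas restoring it costs only $O(E\,\Delta P/P)$. Rearrangement about $N/2$ also preserves (\ref{box}), so it turns every minimizer into a single-humped one. Let $\sigma_N$ be the value of $\sigma$ at such a minimizer. By (\ref{ins}),
\begin{equation}
g_{N\pm1}\le g_N\mp\sigma_N+C_1\eta.\label{g}
\end{equation}

The second differences of $g$ are thus at most $2C_1\eta$. Taking $k=\lfloor|\sigma_N|/(2C_1\eta)\rfloor$ steps downhill gives $0\le g_N-k|\sigma_N|+C_1k^2\eta$. Hence $|\sigma_N|\le C\sqrt{\eta(g_N+\eta)}$, and $\sqrt{g_N+\eta}$ changes by at most $C\sqrt\eta$ per step. Applying (\ref{cut}) to a single-humped ground state gives an $N_0$ with $g_{N_0}\le1$, and so $\sigma_{N_0}\to0$. For small $c_0$ and large $P$, in the range
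\begin{equation}
|N-N_0|\le c_0/\eta\label{range}
\end{equation}
we therefore have $|\sigma_N|\le Cc_0$, and $g_N-g_{N'}\le Cc_0|N-N'|$ for all $N'$.

In this range the constraints are inactive. Fix $K$ so that (\ref{cut}) holds with $\epsilon=\epsilon_0/4$, and let $S$ be its left side for a single-humped minimizer $u$. A translate of $\tilde u$ satisfies (\ref{box}) for some $N'$. By (a), the number of sites with $\alpha\le u_n<K$ and the amplitudes at the two cuts are at most $C_K(1+S)$. The same bound then holds for $|N-N'|$, so
\[
S\le C_Kc_0(1+S)+\epsilon_0/4 .
\]
For small $c_0$ this gives $S<\epsilon_0$, so no amplitude of any minimizer equals $\alpha$ or $\beta$. The minimizers thus form a compact set in the interior of (\ref{box}). They are stationary solutions, and their set is orbitally stable by conservation of $H$ and $P$ and compactness of minimizing sequences~\cite{cl}. Moreover $\nabla u_0\ge f(u_0)-\mu u_0>\beta-\alpha$, and similarly at $N$, so the width is exactly $N$. Counting the integers in (\ref{range}) gives the number of solitons stated in (III).

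It remains to compute $\sigma_N$, which for a solution equals $\mu A^2-V(A)$. At the maximum, $|\nabla u_n|\le\mu A\to0$ by (\ref{mu}). So (\ref{I}) and (\ref{bulk}) give
\begin{equation}
I_n=\sigma_N+O(K^{-1/2})+o(1)\quad\text{where }u_n,u_{n+1}\ge K.\label{Is}
\end{equation}
Since $\sigma_N$ is bounded and $V(y)/y^2$ decreases, this implies $(\nabla u_n)^2\ge V(u_n)/2$ for $K\le u_n\le A/2$, with $K$ large. By (a) and the bound on $S$, the sites below $K$ carry bounded power. On the left flank we conclude that
\begin{equation}
n\le Cu_n/\sqrt{V(u_n)}\quad\text{when }u_n\le A/2,\label{flank}
\end{equation}
and similarly on the right.

Because $\mu A^2\sim V(A)\to\infty$, the term $f(u_n)$ is negligible against $\mu u_n$ wherever $u_n\ge\epsilon A$. There $u_n/A$ approaches a cosine of wavenumber $\sqrt\mu$. By (\ref{flank}), the other sites in $[0,N]$ number $O(\epsilon/\sqrt\mu)$. Hence $N\sqrt\mu\to\pi$, and $u_n/A-\psi_n\to0$ uniformly on $[0,N]$, where now $\psi_n=\sin(\pi n/N)$. In particular
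\[
P\sim NA^2/2\sim\gamma N^3\log N/\pi^2 .
\]

Again by (\ref{flank}), $A\psi_n/u_n\le C\sqrt{V(A)/V(u_n)}$, which is bounded except at $O(\sqrt A)$ sites. Dominated convergence and $\int_0^1\log\sin\pi x\,dx=-\log2$ give
\[
\sum_{0<n<N}\psi_nf(u_n)\sim\frac{\gamma N}{A},\qquad
\sum u_nf(u_n)\sim\gamma N,\qquad
\sum V(u_n)=\gamma N\log\frac{P}{2N}+o(N).
\]
Summing (\ref{st}) against $\psi$ over $0<n<N$ yields $\mu-4\sin^2\frac{\pi}{2N}\sim2\gamma/A^2$, that is, $\mu P=\pi^2P/N^2+\gamma N+o(N)$. Summing (\ref{Is}) and using (\ref{mu}) yields $N\sigma_N=2\mu P-\gamma N-\sum V(u_n)+o(N)$. Therefore, uniformly in the range (\ref{range}),
\[
\sigma_N=T(N,P)+o(1),\qquad T(N,P)=\frac{2\pi^2P}{N^3}+\gamma-\gamma\log\frac{P}{2N}.
\]

By (\ref{PN}), $T(N,P)=2\pi^2(P-P_N)/N^3+o(1)$ when $|P-P_N|\le cN^3$. Also $T(N_0,P)\to0$, and $-\partial_NT\asymp\eta$ for $N\asymp L$. For small $c$, both $N$ and $N+1$ thus lie in the range (\ref{range}). Inequality (\ref{g}) at these two widths gives
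\[
-\sigma_{N+1}-C_1\eta\le E_{N+1}-E_N\le-\sigma_N+C_1\eta,
\]
which is (\ref{cross}).

For the last statement of (III), minimize only over nonnegative single-humped profiles with $u_n=u_{N-n}$, and replace $E_g$ by the infimum over all symmetric single-humped profiles. Every operation used above preserves this shape, so (\ref{box}) is again inactive. The shape constraint adds no multiplier, as in Ref.~\cite{her}: a small step of steepest descent preserves it, being the sum of a three-point average and an increasing function of $u_n$. The minimizers therefore solve (\ref{st}), and the rest of the proof is unchanged.

\medskip
In summary, the effective barrier of the saturable lattice never vanishes for $\gamma>2$, and for every $\gamma>0$ it converges to the pinning energy of one edge. The odd-even difference misses this barrier at high power, because it compares states in which both edges are already relaxed. A small kick $k$ adds energy close to $k^2P$, so the kick needed to reach the barrier decreases as $\sqrt{b/P}$. This is consistent with the good mobility at fixed kick reported in Ref.~\cite{nvs}. Two points remain open. For $\gamma\le2$ we have not excluded a bounded, at most countable set of powers with zero barrier, and we have not shown that the stable solitons of (III) coincide with the exactly symmetric ones.

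\begin{thebibliography}{99}
\bibitem{rep} F. Lederer, G. I. Stegeman, D. N. Christodoulides, G. Assanto, M. Segev, and Y. Silberberg, Phys. Rep. \textbf{463}, 1 (2008).
\bibitem{had} Lj. Had\v zievski, A. Maluckov, M. Stepi\'c, and D. Kip, Phys. Rev. Lett. \textbf{93}, 033901 (2004).
\bibitem{kc} Yu. S. Kivshar and D. K. Campbell, Phys. Rev. E \textbf{48}, 3077 (1993).
\bibitem{jj} M. Johansson and P. Jason, arXiv:1412.0994.
\bibitem{jw} M. Jenkinson and M. I. Weinstein, arXiv:1405.3892.
\bibitem{her} M. Herrmann, arXiv:1002.1590.
\bibitem{vj} R. A. Vicencio and M. Johansson, Phys. Rev. E \textbf{73}, 046602 (2006).
\bibitem{nvs} U. Naether, R. A. Vicencio, and M. Stepi\'c, Opt. Lett. \textbf{36}, 1467 (2011); arXiv:1101.5354.
\bibitem{kha} A. Khare, K. \O. Rasmussen, M. R. Samuelsen, and A. Saxena, J. Phys. A \textbf{38}, 807 (2005).
\bibitem{mel} T. R. O. Melvin, A. R. Champneys, P. G. Kevrekidis, and J. Cuevas, Phys. Rev. Lett. \textbf{97}, 124101 (2006).
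\bibitem{alf} G. L. Alfimov, A. S. Korobeinikov, C. J. Lustri, and D. E. Pelinovsky, Nonlinearity \textbf{32}, 3445 (2019).
\bibitem{td} C. Taylor and J. H. P. Dawes, Phys. Lett. A \textbf{375}, 14 (2010).
\bibitem{hlp} G. H. Hardy, J. E. Littlewood, and G. P\'olya, \emph{Inequalities}, 2nd ed. (Cambridge University Press, 1952).
\bibitem{wei} M. I. Weinstein, Nonlinearity \textbf{12}, 673 (1999).
\bibitem{ush} S. Ushiki, C. R. Acad. Sci. Paris A \textbf{291}, 447 (1980).
\bibitem{am} S. Aubry and P. Y. Le Daeron, Physica D \textbf{8}, 381 (1983); J. N. Mather, Publ. Math. IH\'ES \textbf{63}, 153 (1986).
\bibitem{cl} T. Cazenave and P.-L. Lions, Commun. Math. Phys. \textbf{85}, 549 (1982).
\end{thebibliography}

\end{document}
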